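\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Null controllability by a Volterra series]{Null controllability of one-dimensional parabolic equations by a Volterra series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Martin, Rosier and Rouchon on the boundary null controllability of one-dimensional parabolic equations with measurable, possibly degenerate or singular, coefficients. The controlled trajectory is $(I-V)^{-1}\varphi\,(I-V)w$, where $w$ is the free trajectory, $\varphi$ is a Gevrey cutoff in time and $V$ is a Volterra operator in space. No change of the space variable and no growth estimate for the eigenvalues is needed. The proof also removes two of the four assumptions on the coefficients, and it gives explicit controls of every Gevrey order $s\in(1,2)$.
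\end{abstract}

\keywords{null controllability; degenerate parabolic equation; integrable coefficients; Volterra operator; Gevrey functions; flatness}

\maketitle

\section{Introduction}

The theory of null controllability for parabolic equations began in one space dimension \cite{FR,jones}, and Carleman estimates later carried it to higher dimensions \cite{FI,LR}. In dimension one, very little regularity is required of the coefficients. Alessandrini and Escauriaza \cite{AE} treated uniformly parabolic equations with bounded measurable coefficients. Martin, Rosier and Rouchon \cite{MRR} then allowed degeneracies and singularities, and they obtained explicit controls by the flatness approach of \cite{LMR,MRRND}. Strongly degenerate equations, which are not considered here, were studied in \cite{CMV,moyano,BLR}.

The aim of this note is to give a simpler proof of the main theorem of \cite{MRR}. That theorem deals with the system
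\begin{align}
(a(x)u_x)_x+b(x)u_x+c(x)u-\rho(x)u_t&=0, && x\in(0,1),\ t\in(0,T), \label{A1}\\
\alpha_0u(0,t)+\beta_0(au_x)(0,t)&=0, && t\in(0,T), \label{A2}\\
\alpha_1u(1,t)+\beta_1(au_x)(1,t)&=h(t), && t\in(0,T), \label{A3}\\
u(x,0)&=u_0(x), && x\in(0,1), \label{A4}
\end{align}
in which $h$ is the control and $(\alpha_0,\beta_0),(\alpha_1,\beta_1)\in\R^2\setminus\{(0,0)\}$. We assume only that
\begin{gather}
a>0\ \text{ and }\ \rho>0\quad\text{a.e. in }(0,1), \label{H1}\\
1/a,\ b/a,\ c,\ \rho\ \in L^1(0,1). \label{H2}
\end{gather}
In \cite{MRR} it is also required that, for some $K\ge0$ and some $p\in(1,\infty]$,
\begin{equation}\label{H3}
c/\rho\le K\ \text{ a.e.}\qquad\text{and}\qquad a^{1-\frac1p}\rho\in L^p(0,1).
\end{equation}

We write $C^0$, $W^{1,1}$ and $L^1$ for the usual spaces on $[0,1]$, and $L^1_\rho$ for $L^1((0,1),\rho\,dx)$. If $X$ is a Banach space and $s\ge1$, the Gevrey class $G^s([t_1,t_2],X)$ consists of the smooth maps $f:[t_1,t_2]\to X$ such that, for some $M,R>0$,
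\[
\|f^{(k)}(t)\|_X\le M\frac{k!^s}{R^k}\qquad\forall t\in[t_1,t_2],\ \forall k\ge0.
\]
We omit $X$ when $X=\R$. We denote by $\G^s(X)$ the set of maps $(0,T]\to X$ that belong to $G^s([\varepsilon,T],X)$ for every $\varepsilon\in(0,T)$. These classes increase with $s$. They are preserved by $\partial_t$, by bounded linear maps and, by Leibniz' rule, by multiplication by elements of $\G^s(\R)$.

To say what a solution is, we set $B(x):=\int_0^x b/a$ and
\[
H:=\Big\{v\in W^{1,1};\ \int_0^1a\,v'^2\,dx<\infty,\ \ v(0)=0\text{ if }\beta_0=0,\ \ v(1)=0\text{ if }\beta_1=0\Big\}.
\]
Given $u_0\in L^1_\rho$ and a smooth $h$, a \emph{solution} of \eqref{A1}--\eqref{A4} is a function $u\in C^1((0,T],C^0)$ with two properties. First, for each $t\in(0,T]$, the functions $u(\cdot,t)$ and $au_x(\cdot,t)$ are in $W^{1,1}$, equation \eqref{A1} holds for a.e.\ $x$, and \eqref{A2}--\eqref{A3} hold. Second,
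\begin{equation}\label{IC}
\lim_{t\to0^+}\int_0^1\big(u(x,t)-u_0(x)\big)v(x)\,\rho(x)e^{B(x)}dx=0\qquad\forall v\in H.
\end{equation}
We shall see that there is at most one solution. For the one we construct, \eqref{IC} holds in the norm of the dual space $H'$. This is the sense in which the initial value is taken in \cite{MRR}, once the changes of variables made there are undone.

\begin{theorem}\label{thm1}
Assume \eqref{H1}--\eqref{H2}. Let $0<\tau<T$, $u_0\in L^1_\rho$ and $s\in(1,2)$. There is a control $h\in G^s([0,T])$, equal to zero on $[0,\tau]$ and given explicitly by the series \eqref{control} below, for which \eqref{A1}--\eqref{A4} has a unique solution $u$, and this solution satisfies $u(\cdot,T)=0$. In addition, both $u$ and $au_x$ belong to $G^s([\varepsilon,T],W^{1,1})$ for every $\varepsilon\in(0,T)$.
\end{theorem}

This contains \cite[Theorem 1.1]{MRR}, where \eqref{H3} is assumed, $s$ lies in $(1,2-1/p)$, and the regularity of $au_x$ is stated with values in $C^0$. It also covers cases in which \eqref{H3} fails, such as $a=\rho=1$ with $c(x)=x^{-1/2}$, or $a=1$ with $\rho(x)=x^{-1}(1-\ln x)^{-2}$.

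The proof in \cite{MRR} first transforms \eqref{A1} into $u_{xx}=\rho u_t$, using a positive solution of an elliptic problem and an absolutely continuous change of the space variable. The trajectory is then written as a series of eigenfunctions for $t\le\tau$ and as a series of generating functions for $t\ge\tau$. To match the two series, each eigenfunction is expanded in the generating functions and the double sum is rearranged. This relies on a lower bound for the eigenvalues, obtained by a Pr\"ufer substitution, and on bounds for the traces of the eigenfunctions.

We replace all of these steps by one estimate. An integrating factor removes $b$. Integrating \eqref{A1} twice from $x=0$, we can then write \eqref{A1}--\eqref{A2} as
\[
u-Vu=y(t)g(x),\qquad (Vu)(x,t):=\int_0^x\frac{1}{a(\xi)}\int_0^\xi(\rho u_t-cu)(\sigma,t)\,d\sigma\,d\xi,
\]
where $g$ is a fixed function and $y$ is arbitrary. The operator $V^n$ costs $n$ time derivatives and gains a factor $\mu(x)^{2n}/(2n)!$, where $\mu(x):=\int_0^x(1/a+\rho+|c|)$. Hence $I-V$ is invertible on $\G^s(C^0)$ for $s<2$, and its inverse $\sum_nV^n$ is local in time. If $w$ is the free trajectory and $\varphi(t)$ is a Gevrey function going from $1$ to $0$, then
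\begin{equation}\label{formula}
u:=(I-V)^{-1}\varphi\,(I-V)w
\end{equation}
satisfies \eqref{A1}--\eqref{A2}, coincides with $w$ at first, and vanishes at the end. There are no series to match, and the only regularity needed for $w$ is its analyticity in time.

Several ingredients come from earlier work. The strategy of letting the system evolve freely and then cutting off the flat output $y$ is that of \cite{MRRND,MRR}. Our variational treatment of the free evolution is a weighted form of the one in \cite{MRR}, and Gevrey bounds are summed as they are there. Null controllability was derived from a Cauchy problem in $x$ with Gevrey data by Guo and Littman \cite{GL}, for semilinear heat equations; see also \cite{LRo}. Factorial bounds for iterated integrals of $L^1$ coefficients are classical in Sturm--Liouville theory; see for instance \cite{BCK}. Our contribution is to apply such a bound to the whole operator $\rho\partial_t-c$ in the original variable, and to use it for uniqueness as well as for existence. Apart from textbook functional analysis, the only fact we quote is the existence of Gevrey cutoff functions.

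Section \ref{sec2} contains the proof. After removing $b$, we construct the free trajectory (Proposition \ref{prop1}), invert $I-V$ (Proposition \ref{prop2}), and check that \eqref{formula} has the required properties.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

\subsection{Reduction to the case $b=0$}
The functions $e^{\pm B}$ belong to the Banach algebra $W^{1,1}$, and $(ae^Bu_x)_x=e^B\big((au_x)_x+bu_x\big)$. The substitution
\[
(a,b,c,\rho,\beta_1)\ \longrightarrow\ (ae^B,\,0,\,ce^B,\,\rho e^B,\,\beta_1e^{-B(1)})
\]
therefore changes neither the solutions, nor the assumptions \eqref{H1}--\eqref{H2}, nor the spaces $H$ and $L^1_\rho$, nor the conclusion of the theorem. From now on $b=0$ and $B=0$.

\subsection{The free evolution}
\begin{proposition}\label{prop1}
Let $u_0\in L^1_\rho$. For each $h$, system \eqref{A1}--\eqref{A4} has at most one solution. For $h=0$ it has a solution $w\in\G^1(C^0)$.
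\end{proposition}

For $j=0,1$, put $\gamma_j:=\alpha_j/\beta_j$ if $\beta_j\ne0$, and $\gamma_j:=0$ otherwise. We use the bilinear forms
\[
(f,v)_\rho:=\int_0^1fv\rho\,dx,\qquad q(f,v):=\int_0^1(af'v'-cfv)\,dx+\gamma_1f(1)v(1)-\gamma_0f(0)v(0).
\]
The next two lemmas check that the usual variational setting is available under \eqref{H1}--\eqref{H2}.

\begin{lemma}\label{lem1}
For some $\kappa>0$, the form $\langle f,v\rangle:=q(f,v)+\kappa(f,v)_\rho$ makes $H$ a Hilbert space that is compactly embedded in $C^0$.
\end{lemma}

\begin{proof}
For $v\in H$, let $E(v):=\int_0^1av'^2dx$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|v(x)-v(\xi)|^2\le\Big(\int_\xi^x|v'|\Big)^2\le E(v)\int_\xi^x\frac1a\qquad(0\le\xi\le x\le1).
\end{equation}
So $H$ is complete for the norm $(E(v)+\|v\|_\infty^2)^{1/2}$, and its embedding in $C^0$ is compact by the Arzel\`a--Ascoli theorem.

Given $\delta>0$, divide $[0,1]$ into finitely many intervals $J$ of positive length with $\int_J1/a\le\delta/2$. For $x,\xi\in J$ we have $v(x)^2\le\delta E(v)+2v(\xi)^2$ by \eqref{CS}. Averaging over $\xi\in J$ with the weight $\rho$, we get
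\[
\|v\|_\infty^2\le\delta E(v)+C_\delta(v,v)_\rho,\qquad C_\delta:=2\big/\min_J\textstyle\int_J\rho .
\]
Now $|q(v,v)-E(v)|\le N\|v\|_\infty^2$ with $N:=\|c\|_{L^1}+|\gamma_0|+|\gamma_1|$. The choice $\delta=1/(2N+2)$, $\kappa=(N+1)C_\delta$ yields
\[
\tfrac12E(v)+\|v\|_\infty^2\le\langle v,v\rangle\le E(v)+(N+\kappa\|\rho\|_{L^1})\|v\|_\infty^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
For $f\in W^{1,1}$ and $F\in L^1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f\in H$, and $q(f,v)+\int_0^1Fv\,dx=0$ for all $v\in H$;
\item[(b)] $af'\in W^{1,1}$, $(af')'+cf=F$ a.e., and $\alpha_jf(j)+\beta_j(af')(j)=0$ for $j=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $af'\in W^{1,1}$ and $(af')'+cf=F$, then $af'^2=(af')^2/a\in L^1$, and an integration by parts gives
\begin{equation}\label{IPP}
q(f,v)+\int_0^1Fv\,dx=\big[(af'+\gamma_1f)v\big](1)-\big[(af'+\gamma_0f)v\big](0)\qquad\forall v\in H.
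\end{equation}
Thus (b) implies (a). Conversely, assume (a). Let $\Phi(x):=m+\int_0^x(F-cf)$ and $v(x):=\int_0^x(f'-\Phi/a)$, the constant $m$ being chosen so that $v(1)=0$. Then $v\in H$ and
\[
0=\int_0^1(af'v'+\Phi'v)\,dx=\int_0^1(af'-\Phi)v'\,dx=\int_0^1av'^2dx.
\]
Hence $af'=\Phi$, which gives the differential equation and \eqref{IPP}. If $\beta_j=0$, the boundary condition at $j$ is part of the definition of $H$. Otherwise it follows from \eqref{IPP}, with $v=\int_0^x1/a$ for $j=1$ and $v=\int_x^11/a$ for $j=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
By Lemma \ref{lem1}, the relation $\langle Sf,v\rangle=(f,v)_\rho$ defines a compact, self-adjoint, positive definite operator $S$ on $H$. So $H$ has an orthonormal basis $(e_n)_{n\ge0}$ of eigenvectors of $S$. Writing the eigenvalues as $(\lambda_n+\kappa)^{-1}>0$, we have
\begin{equation}\label{eig}
\langle e_n,v\rangle=(\lambda_n+\kappa)(e_n,v)_\rho,\qquad q(e_n,v)=\lambda_n(e_n,v)_\rho\qquad\forall v\in H.
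\end{equation}

Let $z$ be the difference of two solutions. By Lemma \ref{lem2}, $z(t)\in H$ for $t>0$ and
\[
\frac{d}{dt}(z,e_n)_\rho=-q(z,e_n)=-\lambda_n(z,e_n)_\rho .
\]
Since $(z(t),e_n)_\rho\to0$ as $t\to0^+$, it follows that $(z,e_n)_\rho=0$ for all $n$. Then $z=0$ by \eqref{eig}.

For the existence, let $\eta_n:=(u_0,e_n)_\rho$. The linear form $(u_0,\cdot)_\rho$ is continuous on $C^0$, hence on $H$, so that $\sum_n\eta_n^2<\infty$. Set
\begin{equation}\label{free}
w(t):=\sum_{n\ge0}(\lambda_n+\kappa)\eta_ne^{-\lambda_nt}e_n .
\end{equation}
We have $\nu^{k+1}e^{-\nu t}\le(k+1)!\,\varepsilon^{-k-1}$ for $\nu>0$ and $t\ge\varepsilon$. Take $\nu=\lambda_n+\kappa$. By orthonormality, the series for $e^{-\kappa t}w$ and all its termwise derivatives converge in $H$ uniformly on $[\varepsilon,T]$, and
\[
\|\partial_t^k(e^{-\kappa t}w)\|_H\le(k+1)!\,\varepsilon^{-k-1}\Big(\sum_{n\ge0}\eta_n^2\Big)^{1/2}.
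\]
Thus $w\in\G^1(H)\subset\G^1(C^0)$. By \eqref{eig}, $q(w,v)+(w_t,v)_\rho=0$ for all $v\in H$, so Lemma \ref{lem2} gives \eqref{A1}--\eqref{A3} with $h=0$. Finally $(w(t),e_n)_\rho=\eta_ne^{-\lambda_nt}$. The squared norm of $(w(t)-u_0,\cdot)_\rho$ in $H'$ is therefore $\sum_n\eta_n^2(e^{-\lambda_nt}-1)^2$. It tends to $0$ as $t\to0^+$ by dominated convergence, because $\lambda_n>-\kappa$.
\end{proof}

\subsection{The Cauchy problem in the space variable}
Let $V$ and $\mu$ be as in the introduction, that is,
\[
(Vf)(x,t)=\int_0^x\frac{1}{a(\xi)}\int_0^\xi(\rho f_t-cf)(\sigma,t)\,d\sigma\,d\xi,\qquad\mu(x)=\int_0^x\Big(\frac1a+\rho+|c|\Big),
\]
and let
\[
g(x):=\frac{1}{\alpha_0^2+\beta_0^2}\Big(\beta_0-\alpha_0\int_0^x\frac1a\Big).
\]
The operator $V$ maps $\G^s(C^0)$ into itself and commutes with $\partial_t$.

\begin{proposition}\label{prop2}
Let $1\le s<2$.
\begin{enumerate}
\item[(i)] $I-V$ is a bijection of $\G^s(C^0)$, with inverse $f\mapsto\sum_{n\ge0}V^nf$. This series and all its time derivatives converge uniformly on $[0,1]\times[\varepsilon,T]$ for every $\varepsilon\in(0,T)$.
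\item[(ii)] A function $f\in\G^s(C^0)$ satisfies \eqref{A1}--\eqref{A2} if and only if $(I-V)f=y(t)g(x)$ for some $y\in\G^s(\R)$. In that case $y(t)=\beta_0f(0,t)-\alpha_0(af_x)(0,t)$, and both $f$ and $af_x$ are in $\G^s(W^{1,1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $f\in\G^s(C^0)$ and $\varepsilon\in(0,T)$. On $[0,1]\times[\varepsilon,T]$ we have $|\partial_t^kf|\le M_k:=Mk!^s/R^k$, and we may take $R\le1$, so that $M_k$ is nondecreasing. We claim that, on the same set,
\begin{equation}\label{key}
|\partial_t^kV^nf(x,t)|\le M_{n+k}\frac{\mu(x)^{2n}}{(2n)!}\qquad\forall n,k\ge0.
\end{equation}
This is true for $n=0$. If it is true for some $n$ and all $k$, then, as $1/a\le\mu'$ and $\rho+|c|\le\mu'$,
\[
|\partial_t^kV^{n+1}f(x,t)|\le M_{n+k+1}\int_0^x\mu'(\xi)\int_0^\xi\mu'(\sigma)\frac{\mu(\sigma)^{2n}}{(2n)!}\,d\sigma\,d\xi=M_{n+k+1}\frac{\mu(x)^{2n+2}}{(2n+2)!}\cdot
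\]
This proves \eqref{key}. Since $(n+k)!\le2^{n+k}n!\,k!$ and $(2n)!\ge n!^2$, we obtain
\[
|\partial_t^kV^nf|\le M\Big(\frac{2^s}{R}\Big)^kk!^s\cdot\frac{(2^s\mu(1)^2/R)^n}{n!^{\,2-s}}\cdot
\]
The last factor is summable in $n$ because $s<2$. So $\sum_nV^nf$ converges as stated, and its sum is in $\G^s(C^0)$. To conclude, let $m\to\infty$ in
\[
(I-V)\sum_{n<m}V^nf=\sum_{n<m}V^n(I-V)f=f-V^mf.
\]

(ii) By construction, $(a(Vf)_x)_x=\rho f_t-cf$, and both $Vf$ and $a(Vf)_x$ vanish at $x=0$. Hence $f$ satisfies \eqref{A1}--\eqref{A2} if and only if $z:=f-Vf$ satisfies $(az_x)_x=0$ and \eqref{A2}. This means that $z(\cdot,t)$ is a multiple $y(t)g$ of $g$ for each $t$. Evaluating $z\in\G^s(C^0)$ at a point where $g\ne0$ shows that $y\in\G^s(\R)$. The formula for $y$ follows from $\beta_0g(0)-\alpha_0(ag')(0)=1$. Finally, $ag'$ is constant and
\[
(af_x)(x,t)=y(t)\,ag'+\int_0^x(\rho f_t-cf),\qquad f(x,t)=y(t)g(0)+\int_0^x\frac1a\,(af_x),
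\]
so that first $af_x$ and then $f$ belong to $\G^s(W^{1,1})$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}
Let $w$ be the free trajectory \eqref{free}. By Proposition \ref{prop2} (ii), we have $(I-V)w=yg$ with $y\in\G^1(\R)$.

Since $s>1$, there is a function $\varphi\in G^s([0,T])$ that equals $1$ on $[0,\tau]$ and vanishes at $T$ together with all its derivatives. A standard choice \cite[Section 2]{MRRND} is $\varphi(t)=\psi(1-r)/(\psi(1-r)+\psi(r))$, where $r=(t-\tau)/(T-\tau)$, $\psi(r)=\exp(-r^{-1/(s-1)})$ for $r>0$, and $\psi(r)=0$ for $r\le0$. Define
\begin{equation}\label{traj}
u:=(I-V)^{-1}(\varphi yg)=\sum_{n\ge0}U_n,\qquad U_n:=V^n(\varphi yg).
\end{equation}
By Proposition \ref{prop2}, $u$ satisfies \eqref{A1}--\eqref{A2}, and $u,\,au_x\in\G^s(W^{1,1})$.

The function $U_n(\cdot,t)$ depends linearly on the derivatives of order at most $n$ of $\varphi y$ at the time $t$, and on no other values of $\varphi y$. For $t=T$ these derivatives vanish, so
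\[
u(\cdot,T)=0.
\]
For $0<t\le\tau$ they are the derivatives of $y$, so
\[
u(\cdot,t)=\big[(I-V)^{-1}(yg)\big](\cdot,t)=w(\cdot,t).
\]
In particular $u$ takes the initial value $u_0$. The function $h(t):=\alpha_1u(1,t)+\beta_1(au_x)(1,t)$ belongs to $\G^s(\R)$ and vanishes on $(0,\tau]$. With $h(0):=0$, it is therefore in $G^s([0,T])$. For this control, $u$ is a solution of \eqref{A1}--\eqref{A4}, and it is the only one by Proposition \ref{prop1}.

It remains to write $h$ as a series. Since $a\partial_xU_{n+1}=\int_0^x(\rho\,\partial_tU_n-cU_n)$, Proposition \ref{prop2} (i) allows us to take the traces in \eqref{traj} term by term:
\begin{equation}\label{control}
h(t)=\sum_{n\ge0}\big(\alpha_1U_n(1,t)+\beta_1(a\partial_xU_n)(1,t)\big),\qquad 0<t\le T.
\end{equation}
The function $y$ is explicit as well. Each $e^{-\lambda_nt}e_n$ satisfies \eqref{A1}--\eqref{A2}, by \eqref{eig} and Lemma \ref{lem2}. Applying $I-V$ to \eqref{free} term by term, we find
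\[
y(t)=\sum_{n\ge0}(\lambda_n+\kappa)\,\eta_n\big(\beta_0e_n(0)-\alpha_0(ae_n')(0)\big)e^{-\lambda_nt}.
\]
This proves Theorem \ref{thm1}.\qed

\begin{remark}
The series \eqref{traj} can be put in the form customary in the flatness approach. Let $Y:=\varphi y$, and write $V=P\partial_t+Q$, where $Pf:=\int_0^x\frac1a\int_0^\xi\rho f$ and $Qf:=-\int_0^x\frac1a\int_0^\xi cf$. Expanding $V^n$ gives $U_n=\sum_{i\le n}Y^{(i)}(t)g_{n,i}(x)$, and the induction used for \eqref{key} gives $\sum_{i\le n}|g_{n,i}|\le\|g\|_\infty\,\mu^{2n}/(2n)!$. The double series converges absolutely, so that
\[
u(x,t)=\sum_{i\ge0}Y^{(i)}(t)g_i(x),\qquad g_i:=\sum_{n\ge i}g_{n,i},\qquad\|g_i\|_\infty\le\|g\|_\infty\cosh(\mu(1))\frac{\mu(1)^{2i}}{(2i)!}\cdot
\]
When $a=1$ and $c=0$, the functions $g_i=P^ig$ are the generating functions of \cite{MRR}. They are bounded there by $CR^{-i}\,i!^{-(2-1/p)}$, using H\"older's inequality. The bound above holds for every $\rho\in L^1$, which explains why the exponent $p$ plays no role in Theorem \ref{thm1}.
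\end{remark}

\end{document}
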